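# The symplectic Christoffel–Darboux kernel for arbitrary weights, and β = 4 universality at every point of the support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Little expressed the correlation kernel of a symplectic (β = 4) ensemble with a polynomial potential of degree $D$ through a Riemann–Hilbert problem of size $D+1$, and proposed using this to reach non-standard universality classes. We remove the polynomial hypothesis and obtain those classes. For an arbitrary weight, the β = 4 kernel is recovered from the β = 2 kernel by inverting an operator whose inverse has norm at most 2. We deduce an explicit β = 4 scaling limit at every point of the support for real-analytic potentials, including singular points of all orders, and in the Painlevé double scaling limits. We also prove β = 4 bulk universality for $C^1$ potentials under a purely local condition on the equilibrium measure.

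## 1. Introduction and results

### 1.1 Setting

A *weight* is a locally absolutely continuous function $w\ge0$, $w\not\equiv0$, with $t^jw,\ t^jw'\in L^2(\mathbb R)$ for all $j\ge 0$. The symplectic ensemble has density proportional to $\prod_{i<j}|x_i-x_j|^4\prod_{j=1}^n w(x_j)^2$. Throughout, $N=2n$, and norms are in $L^2(\mathbb R)$.

Let $\mathcal H_j=\{Pw:P\in\mathbb R[t],\ \deg P<j\}$. Let $\Pi_j$ be the orthogonal projection onto $\mathcal H_j$, and let $k_j(x,y)$ be its kernel. This is the β = 2 Christoffel–Darboux kernel, given by the $2\times2$ Riemann–Hilbert problem of [FIK].

Let $P_j$ be monic skew-orthogonal polynomials for the form $\int Pw\,(Qw)'$. Put $p_j=P_jw$, $h_j=\int p_{2j}p_{2j+1}'$, and
$$K_N(x,y)=\sum_{j=0}^{n-1}\frac{p_{2j}(x)p_{2j+1}(y)-p_{2j+1}(x)p_{2j}(y)}{h_j}.$$
The pre-kernel of [Li] is $S_n=\frac12\partial_yK_N$. The $l$-point correlation function is [TW]
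$$2^{-l}\operatorname{Pf}\left[\begin{pmatrix}K_N&\partial_yK_N\\ \partial_xK_N&\partial_x\partial_yK_N\end{pmatrix}(x_i,x_j)\right]_{i,j=1}^l.\tag{1.1}$$

### 1.2 Previous results

*Exact formulas.* For $w=e^{-V}$ with $V$ a polynomial of degree $D$, Little [Li] proved that
$$S_n(x,y)=\frac{w(x)w(y)\,(Y(x)^{-1}Y(y))_{21}}{4\pi i(y-x)},$$
where $Y$ solves a Riemann–Hilbert problem of size $D+1$. He left open the extension to rational $V'$ and the asymptotic analysis, in particular at merging cuts. Related β = 1 results are in [Pi, Mo]. For rational $w'/w$, Widom [Wi] wrote the β = 4 kernel as a finite-rank perturbation of $k_N$.

*Regular asymptotics.* Bulk and edge universality for β = 4 is known for non-varying polynomial potentials [DG]. For varying weights, universality is known for regular analytic multi-cut potentials [Sh, Be] and regular one-cut $C^4$ potentials [BEY]; see also the recent [BH]. These varying-weight theorems assume that the equilibrium measure is non-critical everywhere. Skew-orthogonal polynomials away from the support are treated in [BG].

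*Singular points.* For β = 2 see [DKMVZ, BI, CK, CV, DDL]. For β = 4 there are formal calculations [BN] and a conjectured random operator at singular edges [KRV]. I know of no earlier proof of a β = 4 scaling limit at a merging cut or a singular soft edge.

### 1.3 Exact formulas

**Theorem 1.** Let $w$ be any weight.

**(a)** For real $x$, the operator $T_xq=\Pi_{N-1}\big((t-x)q\big)'$ on $\mathcal H_{N-1}$ is invertible, $\|T_x^{-1}\|\le2$, and
$$K_N(x,y)=(y-x)\,\big(T_x^{-1}k_{N-1}(x,\cdot)\big)(y).$$
Moreover
$$0\le \frac{K_N(x,y)}{y-x}\le2\sqrt{k_{N-1}(x,x)\,k_{N-1}(y,y)}.$$

**(b)** The following Christoffel–Darboux identity holds:
$$(y-x)K_N(x,y)-\int K_N(x,t)K_N(t,y)\,dt=\frac{p_N(x)p_{N-2}(y)+p_{N-2}(x)p_N(y)}{h_{n-1}}.$$

**(c)** Suppose $Aw'=-Bw$ with coprime real polynomials $A,B$, and put $d=\max(\deg A-1,\deg B)$. Then the Riemann–Hilbert problem (2.5), of size $d+2$, has a unique solution $Y$, and
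$$S_n(x,y)=\frac{w(x)w(y)}{A(y)}\,\frac{(Y(x)^{-1}Y(y))_{21}}{4\pi i\,(y-x)}.$$

Little's formula is the case $A=1$ of (c). Part (a) is what makes asymptotics possible.

### 1.4 Scaling limits

Call a sequence $V_N\in C^1(\mathbb R)$ *tame* if, uniformly in $N$:

- $V_N$ and $V_N'$ are locally bounded;
- $V_N(t)/\log|t|\to\infty$ as $|t|\to\infty$;
- $|V_N'|\le e^{CV_N}$ for large $|t|$.

We take $w=e^{-NV_N/2}$. The equilibrium measure of $V$ is the probability measure minimising $\iint\log|s-t|^{-1}d\mu\,d\mu+\int V\,d\mu$.

We first recall the β = 2 limits. Fix $m\ge0$ and one of the two types below. Right endpoints are reduced to left endpoints by reflection.

| type | $\kappa$ | $\rho$ | $r$ | phase $\theta(z)$ |
|---|---|---|---|---|
| interior | $0$ | $2m+1$ | $2m$ | real polynomial of degree $2m+1$ |
| left edge | $1/4$ | $2m+3/2$ | $2m+1$ | $z^{1/2}\times$ real polynomial of degree $2m+1$ |

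In both cases we require $\theta\sim\tau z^\rho$ with $\tau>0$. Let $\Lambda$ be the sector $0\le\arg z\le\pi/(2\rho)$, together with the sector $\pi-\pi/(2\rho)\le\arg z\le\pi$ in the interior case. Put $v=\frac12e^{-i\pi\kappa}(1,-i)^T$ and $\sigma_3=\operatorname{diag}(1,-1)$.

The *model problem* asks for a $2\times2$ matrix $\Psi$, analytic off $\mathbb R$ and continuous up to $\mathbb R$, such that $\Psi_+=\Psi_-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $\overline{\Psi(\bar z)}=\Psi(z)\sigma_3$, and
$$\Psi(z)=z^{-\kappa\sigma_3}\big((\bar v,v)+o(1)\big)e^{-i\theta(z)\sigma_3}\begin{pmatrix}1&0\\ \mathbf 1_\Lambda(z)&1\end{pmatrix}\tag{1.2}$$
uniformly as $z\to\infty$ in $\operatorname{Im}z\ge0$. Up to reflection and piecewise constant factors, this is the usual local model problem of the β = 2 theory. Its first column $\Phi=(\Phi_1,\Phi_2)^T$ is real and entire. The *model kernel* is
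$$k(x,y)=\frac{(\Psi(x)^{-1}\Psi(y))_{21}}{2\pi i(y-x)}=\frac{\det(\Phi(x),\Phi(y))}{\pi(y-x)}.$$
For $m=0$ these are the sine and Airy kernels. For $m=1$ they include the Painlevé II and $P_{\rm I}^2$ kernels.

By (1.2), $\Phi$ decays faster than any power in the $r$ directions
$$\arg z=\pm\frac{(4j-1)\pi}{2\rho},\qquad j\ge1,\quad 4j-1\le2\rho.$$
Call these *valleys* and denote them by $\infty_1,\dots,\infty_r$. Let $e_1,e_2,\dots$ be the sequence $\Phi_1,\Phi_2,z\Phi_1,z\Phi_2,z^2\Phi_1,\dots$, and set
$$\mathsf M(x)=\Big(\int_x^{\infty_l}e_j(t)\,dt\Big)_{l,j=1}^r,\qquad \Delta(x)=\det\mathsf M(x),$$
with $\Delta=1$ if $r=0$.

**Theorem 2 (from β = 2 to β = 4).** Let $V_N$ be tame, and analytic and uniformly bounded in a fixed complex disc about $x_*\in\mathbb R$. Let $\delta_N\asymp N^{-\gamma}$ with $\gamma>0$. Suppose that, for a model kernel $k$,
$$\delta_Nk_N(x_*+\delta_Nx,\,x_*+\delta_Ny)\to k(x,y)\quad\text{locally uniformly on }\mathbb R^2.\tag{1.3}$$
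Then $\Delta$ has no real zero, and $K_N(x_*+\delta_Nx,\,x_*+\delta_Ny)$ converges locally uniformly on $\mathbb C^2$. The limit $K$ is determined, for real $x$, by $K(x,x)=0$ and
$$\partial_yK(x,y)=k(x,y)-\sum_{j,l=1}^re_j(y)\,\big(\mathsf M(x)^{-1}\big)_{jl}\int_x^{\infty_l}k(x,t)\,dt.\tag{1.4}$$
Hence all rescaled correlation functions converge locally uniformly to (1.1) with $K$ in place of $K_N$. The even skew-orthogonal polynomials satisfy
$$p_N(x_*+\delta_Nx)/p_N(x_*)\to\Delta(x)/\Delta(0)\quad\text{locally uniformly}.$$

Nothing is assumed about the number of cuts or about other singular points.

As a check, $r=0$ gives $K(x,y)=\int_x^yk(x,t)\,dt$, the Gaussian symplectic (GSE) bulk kernel. At a regular right edge, $\int_x^\infty k(x,t)\,dt=\frac12(\int_x^\infty\mathrm{Ai})^2$. Then (1.4) becomes the known GSE expression $k(x,y)-\frac12\mathrm{Ai}(y)\int_x^\infty\mathrm{Ai}$.

**Corollary 3.** For tame real-analytic potentials, the conclusions of Theorem 2 hold in the following cases. Here $\psi$ is the equilibrium density.

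**(a)** *Every point of the support.* Take $V_N=V$ and any $x_*$ in the support, reflecting if it is a right endpoint. Then $\psi(t)\sim c_0(t-x_*)^{\rho-1}$ with $\rho$ as in the table. The data are $\theta=z^\rho$ and $\delta_N=(\pi c_0N/\rho)^{-1/\rho}$. Thus the β = 4 limit depends only on the order of vanishing of $\psi$.

**(b)** *Merging cuts.* Let $x_*$ be an interior point with $\psi(x_*)=\psi'(x_*)=0<\psi''(x_*)$. Let $V_N=V/t_N$ with $N^{2/3}(t_N-1)\to L\in\mathbb R$. The data are $\delta_N=(\pi\psi''(x_*)N/8)^{-1/3}$ and $\theta=\frac43z^3+s_0z$, where $s_0$ is the multiple of $L$ given in [CK, Theorem 2.1]. Here $\Phi$ is the Hastings–McLeod wave function, $r=2$, and the valleys are $\pm i\infty$.

**(c)** *Singular edges.* The $P_{\rm I}^2$ double scaling limits of [CV] and the $P_{\rm I}^{2m}$ multi-scaling limits of [DDL], under the hypotheses of those papers.

In the regular bulk, analyticity is not needed.

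**Theorem 4.** Let $V_N=V\in C^1(\mathbb R)$ be tame. Suppose its equilibrium measure has a continuous positive density $\psi$ in some neighbourhood of $x_*$. With $\delta_N=1/(N\psi(x_*))$,
$$K_N(x_*+\delta_Nx,\,x_*+\delta_Ny)\to\int_0^{y-x}\frac{\sin\pi t}{\pi t}\,dt$$
locally uniformly on $\mathbb R^2$, together with the derivatives $\partial_x,\partial_y,\partial_x\partial_y$. So all rescaled correlation functions converge locally uniformly to those of the GSE bulk.

**Methods and scope.** The new ingredient is that the identity behind Hardy's inequality survives projection onto weighted polynomials. It replaces a steepest descent analysis of the large Riemann–Hilbert problem. The valley conditions are a local version of Little's contour conditions. The commutator in Step 1 of §4 is in the spirit of [Wi], and the use of normal families follows [LL]. We obtain no rates of convergence, and we do not treat β = 1 or identify our edge limits with the operators of [KRV].

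## 2. Proof of Theorem 1

Let $f=Pw$, where $P$ vanishes at a real point $y$, and let $q=f/(t-y)$. Integration by parts gives
$$\int qf'=\int q^2+\int(t-y)qq'=\tfrac12\|q\|^2.\tag{2.1}$$

The null space of the skew form $\int gf'$ on $\mathcal H_N$ has even dimension. If it were nonzero, it would contain some $Pw\ne0$ with $P(0)=0$, contradicting (2.1). So the form is nondegenerate and the $P_j$ exist. Since $p_N'\perp\mathcal H_N$, identity (2.1) also shows that $P_N$ has no real zero.

Write $K_N=w(x)w(y)\mathsf K(x,y)$. Then $\mathsf K(x,\cdot)$ is the unique polynomial $F$ of degree $<N$ with
$$\int Pw\,(Fw)'=P(x)\qquad(\deg P<N).\tag{2.2}$$

We record a consequence for later use. Suppose $w>0$, and let $f=\sum_i\lambda_iK_N(x_i,\cdot)+\lambda p_N$ vanish at $y$, with all parameters real and $y\ne x_i$. Then $q=f/(t-y)\in\mathcal H_N$, and (2.1), (2.2) give
$$\tfrac12\|q\|^2=\sum_i\lambda_iq(x_i).\tag{2.3}$$
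Since $f'(y)^2=q(y)^2\le k_N(y,y)\|q\|^2$, it follows that
$$f'(y)^2\le2k_N(y,y)\sum_i\frac{\lambda_if(x_i)}{x_i-y}.\tag{2.4}$$

**Proof of (a).** By (2.1), $\langle q,T_xq\rangle=\frac12\|q\|^2$, so $T_x$ is invertible and $\|T_x^{-1}\|\le2$. By antisymmetry, $q_x=K_N(x,\cdot)/(t-x)$ lies in $\mathcal H_{N-1}$. By (2.2), $T_xq_x=k_{N-1}(x,\cdot)$. Thus $\|q_x\|\le2k_{N-1}(x,x)^{1/2}$, which gives the upper bound.

For positivity, suppose $\mathsf K(x,y)=0$ with $x\ne y$ real, and put $Q=\mathsf K(x,\cdot)/(t-y)$. Then $\frac12\|Qw\|^2=Q(x)=0$. So $\mathsf K(x,\cdot)=0$, contradicting (2.2). Taking $y=x$ in the same computation gives $\partial_y\mathsf K(x,x)=\frac12\|Qw\|^2>0$. Hence $\mathsf K(x,y)/(y-x)>0$ on $\mathbb R^2$.

**Proof of (b).** Fix $x$ and write $h=h_{n-1}$. The functions
$$G(y)=(y-x)K_N(x,y)-\frac{p_{N-2}(x)p_N(y)}h,\qquad H(y)=\int K_N(x,t)K_N(t,y)\,dt+\frac{p_N(x)p_{N-2}(y)}h$$
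lie in $\mathcal H_N$, because the terms of degree $N$ in $G$ cancel.

Let $g=(at^{N-1}+\cdots)w\in\mathcal H_N$. Then $(t-x)g=ap_N+g_1$ with $g_1\in\mathcal H_N$ and $g_1(x)=-ap_N(x)$. Using $p_N'\perp\mathcal H_N$, (2.2) and $\int gp_{N-2}'=-ah$, we find
$$\int gG'=\int gK_N(x,\cdot)-ap_N(x)=\int gH'.$$
Nondegeneracy gives $G=H$.

**Proof of (c).** Put $\mathcal LP=AP'-BP$, so that $(Pw)'=(\mathcal LP)w/A$. By Bézout's identity, $w/A$ is a polynomial combination of $w$ and $w'$. Hence $\nu_0=w^2/A$ has finite moments on $\Gamma_0=\mathbb R$.

The map $\mathcal L$ is injective, so $\{\mathcal LP:\deg P<N\}$ has codimension $d$ among polynomials of degree $<N+d$. Choose densities $\nu_j$ on contours $\Gamma_j$, $1\le j\le d$, such that the equations $\int_{\Gamma_j}Q\nu_j=0$ cut out this subspace. This is always possible, for example with Laurent polynomials on a circle. In two cases one can simply take $\nu_j=w/A$:

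- For polynomial potentials, use the contours of [Li, §2].
- For the Jacobi-type weight $\prod_{j=0}^d|t-a_j|^{\alpha_j}$ on $[a_0,a_d]$, with $a_0<\dots<a_d$ and $\alpha_j>\frac12$, use $\Gamma_j=[a_{j-1},a_j]$. Indeed, $\mathcal L$ raises degrees by exactly $d$. A remainder of degree $<d$ with $d$ vanishing integrals has $d$ zeros, so it vanishes.

The Riemann–Hilbert problem is
$$Y_+=Y_-\Big(I+\sum_{j=0}^d\nu_j\mathbf 1_{\Gamma_j}E_{1,j+2}\Big),\qquad Y(z)=(I+O(z^{-1}))\operatorname{diag}(z^{N+d},z^{-N},z^{-1},\dots,z^{-1}).\tag{2.5}$$
Here $E_{ij}$ are matrix units, and $z\to\infty$ non-tangentially to the contours. We read the jump in its usual integrated form: the first column $\mathbf Q$ is polynomial, and column $j+2$ equals $\frac1{2\pi i}\int_{\Gamma_j}\frac{\mathbf Q\nu_j}{t-z}\,dt$.

By nondegeneracy, the $N+d$ functionals $\int t^iQ\nu_0$ $(i<N)$ and $\int Q\nu_j$ $(j\ge1)$ have no nonzero common null vector of degree $<N+d$. For each entry of $\mathbf Q$, the normalisation in (2.5) prescribes these functionals and the coefficient of $t^{N+d}$, and bounds the degree by $N+d$. So $Y$ exists and is unique.

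By multilinearity, $\det Y(z)$ is an integral of $\det(\mathbf Q(z),\mathbf Q(t_0),\dots,\mathbf Q(t_d))/\prod_j(t_j-z)$. It is therefore a polynomial, and so equals $1$.

For $x$ off the contours, put
$$Q_x(t)=\frac{(Y(x)^{-1}\mathbf Q(t))_2}{2\pi i(t-x)}$$
(compare [DK]). This is a polynomial of degree $<N+d$, and $\int Q_x\nu_j=(Y(x)^{-1}Y(x))_{2,j+2}=\delta_{j0}$. So $Q_x=\mathcal LF$ with $\deg F<N$.

The entries of $\mathbf Q$ are $\nu_0$-orthogonal to all polynomials of degree $\le N-2$. Hence $\int(P(t)-P(x))Q_x\nu_0=0$ for $\deg P<N$. Thus $F$ satisfies (2.2), and $Q_x=\mathcal L\mathsf K(x,\cdot)$. This is the stated formula; it extends to real $x$ by continuity. ∎

## 3. The model problem

Let $\Xi$ be the second column of $\Psi$ in $\operatorname{Im}z\ge0$. The jump and symmetry give $\Phi=2\operatorname{Re}\Xi$ on $\mathbb R$. Liouville's theorem gives $\det\Psi=-i/2$. It also shows that $\Psi$ is unique up to a constant unipotent lower triangular left factor, which affects neither $k$, $\Delta$ nor (1.4).

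The matrix $U=\Psi'\Psi^{-1}$ is entire, real and traceless. By (1.2), $z^{\kappa\sigma_3}\Psi e^{i\theta\sigma_3}$ and its inverse are bounded for large $z$ in the upper half-plane. Cauchy's estimate then gives
$$z^{\kappa\sigma_3}Uz^{-\kappa\sigma_3}=O\big(|z|^{\rho-1}+1/\operatorname{Im}z\big).$$
So $U$ is a polynomial. Its diagonal entries have degree $\le\rho-1$, while $\deg U_{12}\le\rho-1-2\kappa$ and $\deg U_{21}\le\rho-1+2\kappa$.

For a nonzero real rational row vector $a=(a_1,a_2)$, define the *order* of $a\Phi$ to be $\max(\deg a_1-\kappa,\ \deg a_2+\kappa)$. Let $\mathcal E$ be the real span of all the $e_j$, and $\mathcal E_0$ the real span of $e_1,\dots,e_r$. The function $e_j$ has order $<(\rho-1)/2$ exactly when $j\le r$.

With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the equation $\Phi'=U\Phi$ gives
$$\pi k(y,y)=\Phi^TJU\Phi=O(y^{\rho-1})\qquad(y\to+\infty),\tag{3.1}$$
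$$(\partial_x+\partial_y)k(x,y)=\Phi(x)^TJ\,\frac{U(y)-U(x)}{\pi(y-x)}\,\Phi(y)=\sum_{i,j}\Omega_{ij}e_i(x)e_j(y).\tag{3.2}$$
By the degree bounds, the two orders in each nonzero term of (3.2) add up to at most $\rho-2$. Hence
$$\Omega_{jj}=0\qquad(j>r).\tag{3.3}$$

Let $\mathcal F$ be the space of real functions $f$, defined near $+\infty$, with $f'=a\Phi$ for a real rational row vector $a$. For large real $y$ put
$$c(f)=f(y)+2\operatorname{Re}\int_y^{\infty e^{i\pi/(2\rho)}}a\,\Xi\,dz,\tag{3.4}$$
where the path stays outside a disc containing the poles of $a$. This does not depend on $y$.

**Lemma 5.** If $a\neq0$ and $f'=a\Phi$ has order $s$, there is $\alpha\in\mathbb C\setminus\{0\}$ such that, as $y\to+\infty$,
$$f'(y)=2y^s\big(\operatorname{Re}(\alpha e^{i\theta(y)})+o(1)\big),\qquad f(y)=c(f)+\frac{2y^s}{\theta'(y)}\big(\operatorname{Im}(\alpha e^{i\theta(y)})+o(1)\big).$$
In the interior case the analogous statement holds at $-\infty$.

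*Proof.* The entries of $v$ are linearly independent over $\mathbb R$. So (1.2) gives $a\Xi=z^s(\alpha+o(1))e^{i\theta}$ with $\alpha\ne0$. This proves the first formula. For the second, integrate in (3.4) along the path $\theta(z)=\theta(y)+iu$, $u\ge0$. By dominated convergence the integral equals $iy^se^{i\theta(y)}(\alpha+o(1))/\theta'(y)$. The proof at $-\infty$ is the same. ∎

In particular, $f$ determines $a$, the $e_j$ are linearly independent, and $c$ is linear. A nonconstant $f\in\mathcal F$ crosses the level $c(f)$ at arbitrarily large points. Therefore, for $f\in\mathcal F$,
$$f\to0\ \Longrightarrow\ c(f)=0;\qquad f\not\equiv0,\ f\ge0\text{ near }+\infty\ \Longrightarrow\ c(f)>0.\tag{3.5}$$

**Lemma 6 (vanishing lemma).** Let $f$ be entire, with $f'$ in the complex span of $e_1,\dots,e_r$. If $f$ vanishes at a real point $x$ and tends to $0$ in every valley, then $f=0$. Equivalently, $\mathsf M(x)$ is invertible for every real $x$.

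*Proof.* The set of valleys is invariant under conjugation, so we may take $f$ real. Suppose $f'=a\Phi\ne0$, of order $s<(\rho-1)/2$. By Lemma 5, and by decay at $-\infty$ in the edge case, $f$ is bounded on $\mathbb R$. We claim that for large $z$ in the upper half-plane,
$$|f(z)|\le C|z|^{s+1-\rho}e^{\operatorname{Im}\theta(z)}+C\,\mathbf 1_\Lambda(z).\tag{3.6}$$

Use the coordinate $\zeta=z^\rho$. By continuity we may assume $\operatorname{Re}\zeta\ne0$. Move from $\zeta$ along the straight ray with direction $\operatorname{sgn}(\operatorname{Re}\zeta)-i$. This ray stays at distance at least $|\zeta|/\sqrt2$ from the origin. Since $d\theta/d\zeta\to\tau$, the function $\operatorname{Im}\theta$ decreases along it at rate at least $\tau/2$.

If $z\in\Lambda$, the ray reaches the real $z$-axis, where $f$ is bounded. Otherwise it goes to infinity inside a sector of decay about a valley, where $f\to0$. Along the ray,
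$$|df/d\zeta|\le C|\zeta|^{(s+1-\rho)/\rho}e^{\operatorname{Im}\theta},$$
and the exponent of $|\zeta|$ is negative. Integrating gives (3.6). The same path shows that $\operatorname{Im}\theta\ge\frac\tau2\operatorname{Im}z^\rho$ for large $z\in\Lambda$.

Also $|a\Xi|\le C|z|^se^{-\operatorname{Im}\theta}$. So the integral of $f\,a\Xi/(z-x)$ over the upper semicircle of radius $R$ is $O(R^{2s+1-\rho}+R^{s-\rho})$, which tends to $0$. Integration by parts and Cauchy's theorem give
$$\frac12\int_{\mathbb R}\frac{f^2}{(t-x)^2}\,dt=\lim_{R\to\infty}\int_{-R}^R\frac{ff'}{t-x}\,dt=\lim_{R\to\infty}2\operatorname{Re}\int_{-R}^R\frac{f\,a\Xi}{t-x}\,dt=0.$$
Thus $f=0$, a contradiction. ∎

## 4. Proof of Theorem 2

### Preliminaries

We have $w\ge e^{-CN}$ on $[-1,1]$. Expanding in Legendre polynomials therefore gives
$$|P(z)|\le C^N(1+|z|)^N\|Pw\|\qquad(\deg P\le N).\tag{4.1}$$
By tameness, for a large fixed $R$ and all large $N$, the region $|t|>R$ contributes at most $\|Pw\|$ to the norm of $(1+t^2)(1+|V_N'|)Pw$.

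From now on replace $w(t)$ by $w(x_*+\delta_Nt)$. Then $k_N$ and $K_N$ become the rescaled kernels of the theorem. Put $\omega=w'/w$ and $\Pi^\perp=1-\Pi_N$. The preceding estimate gives
$$\|(1+t^2)(1+|\omega|)g\|\le N^C\|g\|\qquad(g\in\mathcal H_{N+1}).\tag{4.2}$$

The map $g\mapsto g'-\omega g$ sends $\mathcal H_{j+1}$ into $\mathcal H_j$. If $\phi\in\mathcal H_{j+1}$ is orthogonal to $\mathcal H_{j-1}$, integration by parts then shows that $\phi'+\omega\phi\perp\mathcal H_j$. Consequently
$$\phi'=2(1-\Pi_j)(\omega\phi)-\omega\phi.\tag{4.3}$$

We also use a classical observation of Bernstein.

**(B)** Let $F_N$ be analytic on polydiscs exhausting $\mathbb C^2$, and locally uniformly bounded on $[-1,1]\times\mathbb C$ and on $\mathbb C\times[-1,1]$. Then the $F_N$ are locally uniformly bounded on $\mathbb C^2$.

Indeed, for each $R>1$ and large $N$, their double Chebyshev coefficients are at most $C_R\min(R^{-i},R^{-j})\le C_RR^{-(i+j)/2}$.

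Analyticity of $V_N$ has not been used so far.

### Step 1. The β = 2 limit holds in the complex plane

By the classical Christoffel–Darboux formula, $G_N(x,y)=\pi(y-x)k_N(x,y)$ is an antisymmetric tensor over the two-dimensional space $\mathcal H_{N+1}\ominus\mathcal H_{N-1}$. Let $G$ be its limit, and choose real $\xi_1,\xi_2$ with $G(\xi_1,\xi_2)>0$. Define
$$\Phi_N(y)=\frac{G_N(y,\xi_2)\Phi(\xi_1)+G_N(\xi_1,y)\Phi(\xi_2)}{\sqrt{G_N(\xi_1,\xi_2)\,G(\xi_1,\xi_2)}}.$$
Then $G_N(x,y)=\det(\Phi_N(x),\Phi_N(y))$. By Cramer's rule, $\Phi_N\to\Phi$ locally uniformly on $\mathbb R$. Since $\|k_N(\xi_i,\cdot)\|=O(1)$, (4.2) gives $\|\Phi_N\|\le N^C$.

Fix a small $\varepsilon>0$, so that $\omega$ is analytic and $O(N)$ in $|z|\le2\varepsilon/\delta_N$. Call a sequence of functions *moderate* if they are real on $\mathbb R$, and analytic and bounded by a fixed power of $N$ in $|z|<\varepsilon/\delta_N$. We need two facts.

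**(i)** *If $f_N\in\mathcal H_{N+1}$ are locally uniformly bounded on $\mathbb R$ and $\|f_N\|\le N^C$, then $\Pi^\perp(\omega f_N)=a_N\Phi_N$ with moderate row vectors $a_N$.*

Indeed,
$$\Pi^\perp(\omega f_N)(y)=\omega(y)\,\Pi^\perp f_N(y)+\frac1\pi\int\det(\Phi_N(y),\Phi_N(t))\,\frac{\omega(y)-\omega(t)}{t-y}\,f_N(t)\,dt.$$
The function $\Pi^\perp f_N$ is a constant combination of the entries of $\Phi_N$. Evaluating at $\xi_1,\xi_2$ bounds its coefficients by $N^C$. For real $t$, the difference quotient is analytic in $|y|<\varepsilon/\delta_N$ and bounded there by $N^C(1+|\omega(t)|)$. Now apply Cauchy–Schwarz and (4.2).

**(ii)** *If $a_N$ are moderate and $a_N\Phi_N$ converges in distributions on $\mathbb R$, then $a_N$ converges locally uniformly on $\mathbb C$ to a polynomial vector.*

By Cauchy's estimates, $a_N$ differs from its Taylor polynomial of degree $M$ by $O(N^C\delta_N^{M+1})$ on compact sets. Fix $M$ so that this tends to $0$. The functions $t^i\Phi_l$ $(i\le M,\ l=1,2)$ are linearly independent, so they admit dual test functions. Pairing $a_N\Phi_N$ with these gives a linear system for the Taylor coefficients. Its matrix tends to the identity and its right side converges, which proves (ii).

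By (4.3) and (i), $\Phi_N'=U_N\Phi_N$ with $U_N$ moderate. Since $\Phi_N'\to\Phi'$ in distributions, (ii) shows that $U_N$ converges locally uniformly on $\mathbb C$. By continuous dependence for linear differential equations, $\Phi_N\to\Phi$ locally uniformly on $\mathbb C$. Hence $k_N\to k$ locally uniformly on $\mathbb C^2$.

### Step 2. Compactness

For $g\in\mathcal H_N$ we have $|g(z)|^2\le k_N(z,\bar z)\|g\|^2$. So Theorem 1(a) gives, for real $x$,
$$|K_N(x,z)|\le2|z-x|\sqrt{k_N(x,x)\,k_N(z,\bar z)}.\tag{4.4}$$
By antisymmetry and (B), the $K_N$ form a normal family on $\mathbb C^2$.

Let $K$ be any subsequential limit. It is entire and antisymmetric, and $K(x,y)\ge0$ for real $x<y$. By (4.4) and the decay of $\Phi$, the function $K(x,\cdot)$ tends to $0$ in every valley.

Fix real $x$ and put $f_N=K_N(x,\cdot)$. Then $\|f_N\|\le N^C$, by Theorem 1(a) and (4.2). By (2.2),
$$f_N'=k_N(x,\cdot)+\Pi^\perp(\omega f_N).$$
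Facts (i) and (ii) now give
$$\partial_yK(x,y)=k(x,y)+\sum_ju_j(x)e_j(y).\tag{4.5}$$
The sum has a finite length independent of $x$, because the exponents of $N$ above do not depend on $x$. Pairing with dual test functions shows that the $u_j$ are real entire functions.

The next two steps show that $u_j=0$ for $j>r$.

### Step 3. The terms with $j>r$ have rank at most one

By (4.5), $K(x,\cdot)\in\mathcal F$. It is nonconstant, since its rational coefficient vector has a pole at $x$. So (3.5) gives
$$b(x):=c(K(x,\cdot))>0\qquad(x\in\mathbb R).$$

Let $f=\sum_i\lambda_iK(x_i,\cdot)$ be a nonzero real combination with $c(f)=0$, and let $s$ be the order of $f'$. By Lemma 5, $f$ has arbitrarily large zeros $y$, at which $|f'(y)|\ge|\alpha|y^s$.

Each such zero is simple, so it is a limit of real zeros of $\sum_i\lambda_iK_N(x_i,\cdot)$. Hence (2.4) passes to the limit at $y$. Letting $y\to\infty$ through these zeros and using (3.1), we get $y^{2s}=O(y^{\rho-2})$. Therefore
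$$s\le(\rho-2)/2<(\rho-1)/2.\tag{4.6}$$

Thus $\sum_i\lambda_ib(x_i)=0$ implies $\sum_i\lambda_iu_j(x_i)=0$ for every $j>r$. It follows that
$$u_j=\mu_jb\qquad(j>r)\tag{4.7}$$
for real constants $\mu_j$.

### Step 4. Antisymmetry removes the remaining term

The kernel $\partial_x\partial_yK$ is antisymmetric. By (4.5) and (3.2),
$$\sum_j\big(u_j'(x)e_j(y)+e_j(x)u_j'(y)\big)=-\sum_{i,j}\Omega_{ij}e_i(x)e_j(y).$$
Since the $e_j$ are linearly independent, each $u_j'$ lies in $\mathcal E$. Write $u_j'=\sum_iT_{ij}e_i$. Then $T_{ij}+T_{ji}=-\Omega_{ij}$, so (3.3) gives $T_{jj}=0$ for $j>r$.

Antisymmetry and (4.5) also give
$$\partial_xK(x,y)=-k(x,y)-\sum_ie_i(x)u_i(y).$$
Apply $c$ in the variable $y$. By the explicit formula (3.4), $c$ commutes with $\partial_x$. The function $k(x,\cdot)$ lies in $\mathcal F$ because $\Phi'=U\Phi$, and it tends to $0$, so $c(k(x,\cdot))=0$. Hence
$$b'=-\sum_ic(u_i)\,e_i.$$
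In particular $b\in\mathcal F$, and $c(b)>0$ by (3.5). For $j>r$, (4.7) now gives
$$0=T_{jj}=-\mu_j\,c(u_j)=-\mu_j^2\,c(b).$$
So $u_j=0$ for $j>r$.

Integrate (4.5) from $x$ to each valley. This gives
$$\int_x^{\infty_l}k(x,t)\,dt+\sum_{j=1}^r\mathsf M_{lj}(x)u_j(x)=0\qquad(1\le l\le r).$$
By Lemma 6 this system has a unique solution, and we obtain (1.4). All subsequential limits coincide, so $K_N\to K$.

### Step 5. The skew-orthogonal polynomials

Put $\hat p_N=p_N/p_N(0)$, which is positive on $\mathbb R$. Choose real $x_0$ with $K(x_0,0)\ne0$, and write
$$K_N(x_0,t)-K_N(x_0,0)\,\hat p_N(t)=t\,q_N(t),\qquad q_N\in\mathcal H_N.$$
By (2.3), $\|q_N\|\le2k_N(x_0,x_0)^{1/2}$. So $\|\hat p_N\|\le N^C$, and the $\hat p_N$ form a normal family on $\mathbb C$. Any limit $p$ is nonnegative on $\mathbb R$, satisfies $p(0)=1$, and tends to $0$ in the valleys.

Since $\hat p_N'=\Pi^\perp(\omega\hat p_N)$, facts (i) and (ii) give $p'\in\mathcal E$. By (3.5), $c(p)>0$.

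Inequality (2.4) allows a multiple of $p_N$. So the proof of (4.6) applies to $K(x_0,\cdot)-b(x_0)p/c(p)$. Together with (1.4), this shows that $p'\in\mathcal E_0$.

Subtracting row $l$ of $\mathsf M(x)$ from the other rows shows that $\Delta$ is a constant combination of the integrals $\int_x^{\infty_l}e_j$, $j\le r$. Hence $\Delta'$ lies in the complex span of $e_1,\dots,e_r$, and $\Delta$ tends to $0$ in every valley. Lemma 6, applied to $p-\Delta/\Delta(0)$ at $x=0$, gives $p=\Delta/\Delta(0)$. ∎

## 5. Proof of Corollary 3

Only (1.3) has to be checked. In case (b) it is [CK, Theorem 2.1]. In case (c) it is the kernel universality theorem of [CV], respectively [DDL].

For (a) we use the steepest descent analysis of [DKMVZ], whose §5 treats singular points of all orders. There the model problem with monomial phase is shown to be solvable for every $m$ and is used as a local parametrix. The outcome we need is the following.

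Let $\mathbf Y_N$ be the solution of the problem of [FIK], multiplied on the right by $e^{-NV\sigma_3/2}$ and on the left by a suitable constant diagonal matrix. In a fixed disc about $x_*$,
$$\mathbf Y_N(z)=E_N(z)\,N^{\kappa\sigma_3/\rho}\,\Psi\big(N^{1/\rho}\varphi(z)\big),\qquad \varphi(z)=\Big(\pi\int_{x_*}^z\psi\Big)^{1/\rho}.$$
Here $\varphi$ is conformal, and $E_N^{\pm1}$ are analytic and bounded uniformly in $N$.

In the original variables,
$$k_N(x,y)=\frac{(\mathbf Y_N(x)^{-1}\mathbf Y_N(y))_{21}}{2\pi i(y-x)}.$$
If $x,y=x_*+O(N^{-1/\rho})$, Cauchy's estimate gives
$$N^{-\kappa\sigma_3/\rho}E_N(x)^{-1}E_N(y)N^{\kappa\sigma_3/\rho}=I+O\big(N^{2\kappa/\rho}|x-y|\big).$$
The error contributes $O(N^{(2\kappa-1)/\rho})=o(1)$ to $\delta_Nk_N$. Finally, $N^{1/\rho}\varphi(x_*+\delta_Nz)\to z$ locally uniformly. This proves (1.3). ∎

## 6. Proof of Theorem 4

We use two β = 2 results, both valid under our hypotheses.

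- Totik [To]: $k_N(t,t)/N\to\psi(t)$ uniformly near $x_*$.
- Levin and Lubinsky [LL, Theorem 1.1]: (1.3) holds with $k(x,y)=\dfrac{\sin\pi(y-x)}{\pi(y-x)}$.

**Compactness.** Let $I$ be a small closed interval centred at $x_*$, and let $\mu$ be the equilibrium measure. Put $\mathcal U(z)=\int\log|z-s|\,d\mu(s)+\ell$, with $\ell$ chosen so that $\mathcal U=V/2$ on $I$.

Take $Pw\in\mathcal H_N$ of norm $1$. The function $\log|P|-N\mathcal U$ is subharmonic in the two half-discs with diameter $I$. It is at most $\frac12\log(CN)$ on $I$ by Totik's result, and at most $CN$ on the circle by (4.1). In the concentric disc of half the radius, the semicircle has harmonic measure $O(|\operatorname{Im}z|)$. There we also have $\mathcal U(z)\le\mathcal U(\operatorname{Re}z)+C|\operatorname{Im}z|$, because $\psi$ is bounded near $I$.

After rescaling as in §4, the maximum principle therefore gives, for some $\epsilon>0$,
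$$|P(z)|\,w(\operatorname{Re}z)\le Ce^{C|\operatorname{Im}z|}\|Pw\|\qquad(|z|\le2\epsilon N,\ \deg P<N).\tag{6.1}$$
The function $\omega$ is bounded for $|t|\le2\epsilon N$ and converges locally uniformly to a constant. Cauchy's estimate gives
$$|g(t)|+|g'(t)|\le C\|g\|\qquad(g\in\mathcal H_N,\ |t|\le\epsilon N).\tag{6.2}$$
Globally, (4.2) and (4.3), applied to the orthonormal polynomials, give $\|g'\|\le N^C\|g\|$.

The functions $w/w(0)$ converge in $C^1_{\rm loc}$. By Theorem 1(a), (6.1) and (B), the polynomials $w(0)^2\mathsf K(x,y)$ form a normal family on $\mathbb C^2$. So every subsequence has a further subsequence along which $K_N\to K$, together with the stated derivatives.

Fix real $x$. Put $f_N=K_N(x,\cdot)=(t-x)q_N$, with limits $f$ and $q$. By (2.1), (2.2) and Fatou's lemma,
$$\|q\|^2\le2q(x).\tag{6.3}$$
The inequalities
$$\Big|\sum_i\lambda_iq_N(t_i)\Big|^2\le\|q_N\|^2\sum_{i,j}\lambda_i\lambda_jk_N(t_i,t_j)$$
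pass to the limit, since $\|q_N\|$ is bounded. So $q$ lies in the reproducing kernel space of $k$. That is, $\hat q(\xi)=\int qe^{-i\xi t}dt$ is in $L^2$ and supported in $[-\pi,\pi]$.

**The limit equation.** Fix $a\in\mathbb R$ and a large integer $M$. The function $k_N(a,\cdot)$ has simple real zeros $t_{j,N}\to a+j$ for $1\le j\le M$. Put
$$\phi_N(t)=\frac{k_N(a,t)}{\prod_{j=1}^M(t-t_{j,N})}\in\mathcal H_N,\qquad\phi(t)=\frac{\sin\pi t}{\pi t(t-1)\cdots(t-M)}.$$
Then $\phi_N\to\phi(\cdot-a)$ locally uniformly.

On $|t|\le\epsilon N$, (6.2) gives $|\phi_Nf_N'|\le C(1+|t|)^{1-M}$. On the complement, $\phi_N$ has norm $O(N^{-M})$, while $\|f_N'\|\le N^C$. For large $M$ we may therefore pass to the limit in $\int\phi_Nf_N'=\phi_N(x)$:
$$\int\phi(t-a)f'(t)\,dt=\phi(x-a)\qquad(a\in\mathbb R).$$

Partial fractions give $\hat\phi(\xi)=(-1)^M(1+e^{-i\xi})^M/M!$ on $(-\pi,\pi)$, and this has no zero there. Integrating over $a$ against Schwartz functions, we get $\int\chi f'=\chi(x)$ whenever $\hat\chi\in C_c^\infty(-\pi,\pi)$.

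Translate so that $x=0$. Since $f=tq$, the equation reads $-\xi\hat q'(\xi)=1$ on $(-\pi,\pi)$. Hence
$$\hat q(\xi)=\log(\pi/|\xi|)+c_\pm\qquad(0<\pm\xi<\pi)$$
for constants $c_\pm$. Using $\int_0^1\log(1/u)\,du=1$ and $\int_0^1\log^2u\,du=2$, we compute
$$\|q\|^2-2q(0)=\frac1{2\pi}\int_{-\pi}^\pi\big(|\hat q|^2-2\operatorname{Re}\hat q\big)\,d\xi=\frac{|c_+|^2+|c_-|^2}2.$$
By (6.3), $c_\pm=0$. Thus $q(t)=t^{-1}\int_0^t\frac{\sin\pi s}{\pi s}\,ds$. This identifies every subsequential limit and proves the theorem. ∎
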